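\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
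\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Sign-coherence of real exchange matrices is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $c$-vectors of an integer exchange matrix are always sign-coherent. For real exchange matrices this can fail, and Akagi and Chen asked when it holds. We prove that in every sufficiently large rank no algorithm answers this question, even for skew-symmetric matrices whose entries are integers except for one pair of half-integers. Hence the sign-coherent matrices cannot be exhausted, up to mutation, by any effective list of diagrams or polynomial inequalities. The same construction settles a decision problem of Fomin: for each $k\geq 1$, it is undecidable whether a quiver can be mutated so that two of its vertices are joined by exactly $k$ arrows. The main tool is a new sufficient condition for sign-coherence in arbitrary rank.
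\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}
The combinatorics of a cluster algebra \cite{FZ02} is governed by the mutations of an integer skew-symmetrizable matrix $B$ and of the associated \emph{$C$-matrices} \cite{FZ07}. Much of the theory rests on \emph{sign-coherence}, which says that no column of a $C$-matrix has entries of both signs. This is a theorem of Derksen-Weyman-Zelevinsky \cite{DWZ10} when $B$ is skew-symmetric, and of Gross-Hacking-Keel-Kontsevich \cite{GHKK18} in general.

The recursions for exchange matrices and $C$-matrices make sense over $\mbR$, but there sign-coherence is a restriction on $B$. Akagi and Chen \cite{AC25a, AC25b} took it as the basic hypothesis of a real version of the theory and posed the following question.
\begin{question}\label{q: main}
Which real exchange matrices have a sign-coherent $C$-pattern?
\end{question}
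The known answers are explicit. In rank $2$, the condition is that $\sqrt{|b_{12}b_{21}|}$ is at least $2$ or equals $2\cos(\pi/m)$ for an integer $m\geq 2$. In finite type, the answer is given by the Coxeter diagrams \cite{AC25a}, see also \cite{DT22, AY26}. In rank $3$, all cluster-cyclic matrices are sign-coherent \cite{AC25b}, and these matrices are described by finitely many polynomial inequalities. One may hope that longer lists of diagrams and inequalities answer Question~\ref{q: main} in every rank.

In this paper, we show that this is impossible.
\begin{theorem}[Theorem~\ref{thm: undecidable}]\label{intro: main}
There is an integer $n_0$ such that, for each $n\geq n_0$, no algorithm decides whether a skew-symmetric matrix $B\in \mathrm{M}_n(\mbQ)$ has a sign-coherent $C$-pattern. This remains true if all entries of $B$ are integers except for one pair $b_{yz}=-b_{zy}\in \frac12+\mbZ$.
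\end{theorem}
A failure of sign-coherence is witnessed by one mutation sequence. Thus the theorem says that sign-coherence itself has no finite, checkable witness in general. In particular, it rules out even infinite classifications, as long as they are effective.
\begin{corollary}[Corollary~\ref{cor: no classification}]
Let $n\geq n_0$, and let $X_1,X_2,\dots\subset \mathrm{M}_n(\mbR)$ be a computable sequence of semialgebraic sets defined over $\mbQ$, each consisting of sign-coherent exchange matrices. Then some sign-coherent matrix in $\mathrm{M}_n(\mbQ)$ is not mutation-equivalent to any member of any $X_i$.
\end{corollary}
The proof also has a consequence for ordinary quivers. Fomin asked whether one can decide if a quiver is mutation-equivalent to one with exactly $k$ arrows between two of its vertices. This is the second of his two problems recorded by Soukup \cite{Sou23}, who proved NP-hardness results for it. We show that the answer is no.
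\begin{theorem}[Theorem~\ref{thm: arrows}]\label{intro: arrows}
Let $n\geq n_0$ and $k\geq 1$. No algorithm decides whether a quiver with $n$ vertices is mutation-equivalent to a quiver in which some two vertices are joined by exactly $k$ arrows. If the two vertices are prescribed, the same holds for every $k\geq 0$.
\end{theorem}
For comparison, mutation classes of quivers with three vertices are controlled by a descent algorithm, see \cite{FN23}, and mutation-acyclicity of quivers with four vertices is decidable although it is not a semialgebraic condition \cite{AHJL26}.

Our construction encodes the word problem of a finitely presented group. To a word $w$ we attach a matrix, and certain mutation sequences act on it like the generators of a linear group. They can turn the entry $b_{yz}$ into $\frac12$ exactly when $w$ is trivial, and such an entry is incompatible with sign-coherence. The difficulty lies in the other case. When $w$ is nontrivial, we must prove sign-coherence along \emph{all} mutation sequences, including those which spread the denominators over the whole matrix. For this purpose we introduce the notion of a \emph{core} (Definition~\ref{def: core}). Roughly, it is a possibly infinite set of matrices from which every exit leads to a generalized fork in the sense of Warkentin \cite{War14}.
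\begin{theorem}[Theorem~\ref{thm: core}]
Every matrix which belongs to a core has a sign-coherent $C$-pattern.
\end{theorem}

Section~\ref{sec: pre} recalls the definitions and proves two lemmas on $c$-vectors. Section~\ref{sec: core} treats forks and cores. In Section~\ref{sec: orbit}, we produce an undecidable orbit problem of a special shape (Proposition~\ref{prop: orbit}). In Section~\ref{sec: matrices}, we realize it by mutations (Proposition~\ref{prop: simulation}) and show that each orbit which misses the target gives a core (Proposition~\ref{prop: is core}). The main theorems are deduced in Section~\ref{sec: undecidability}.

\section*{Conventions}
\begin{itemize}[leftmargin=2em]\itemsep=0pt
\item For $a\in\mbR$, we put $[a]_+=\max(a,0)$. The operations $[\ ]_+$ and $\sign$ and the order $\geq$ apply to vectors entrywise. A vector $\bfc$ is \emph{positive}, written $\bfc>\zero$, if $\bfc\geq\zero$ and $\bfc\neq\zero$. It is \emph{negative} if $-\bfc$ is positive.
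\item From now on, all exchange matrices are real and skew-symmetric. Their rows and columns are indexed by a finite set $J$ of \emph{vertices}.
\item We write $i\to j$ if $b_{ij}>0$. For $X,Y\subset J$, we write $X\to Y$ if $i\to j$ for all $i\in X$ and $j\in Y$. The submatrix of $B$ with rows in $X$ and columns in $Y$ is $B_{XY}$.
\end{itemize}

\section{Preliminaries}\label{sec: pre}
\subsection{Real exchange matrices and $C$-matrices}\

Let $B=(b_{ij})$ be an exchange matrix, and let $C$ be a real matrix with columns $\bfc_j$ $(j\in J)$. The \emph{mutation} $\mu_k(B,C)=(B',C')$ at $k\in J$ negates row $k$ and column $k$ of $B$ and the column $\bfc_k$. For $i,j\neq k$, it is given by
\begin{equation}\label{eq: mutation}
\begin{aligned}
b'_{ij}&=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+
=b_{ij}+\tfrac12\bigl(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|\bigr),\\
\bfc'_j&=\bfc_j+[\bfc_k]_+[b_{kj}]_+-[-\bfc_k]_+[-b_{kj}]_+.
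\end{aligned}
\end{equation}
Each $\mu_k$ is an involution and commutes with $(B,C)\mapsto(-B,-C)$. If $b_{kl}=0$, then $\mu_k$ changes neither row $l$ of $B$ nor $\bfc_l$, so $\mu_k$ and $\mu_l$ commute. Hence, if $B_{EE}=0$, the product $\mu_E=\prod_{k\in E}\mu_k$ is well defined, and the increments in \eqref{eq: mutation} for $k\in E$ simply add up.

\begin{definition}[\emph{Sign-coherence}]
For a sequence of vertices $\bfw=[k_1,\dots,k_r]$, put $(B^{\bfw},C^{\bfw})=\mu_{k_r}\cdots\mu_{k_1}(B,\Id)$. The matrices $B^{\bfw}$ are said to be \emph{mutation-equivalent} to $B$. The family $\bfC(B)=\{C^{\bfw}\}$ is the \emph{$C$-pattern} of $B$, and the columns of its members are the \emph{$c$-vectors}. We call $\bfC(B)$, and also $B$, \emph{sign-coherent} if each $c$-vector is positive or negative.
\end{definition}
If $\varepsilon\bfc_k>\zero$ with $\varepsilon=\pm1$, then \eqref{eq: mutation} becomes
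\begin{equation}\label{eq: c mutation}
\bfc'_j=\bfc_j+[\varepsilon b_{kj}]_+\bfc_k\qquad(j\neq k).
\end{equation}
In particular, every member of a sign-coherent $C$-pattern is invertible. The only deep fact about cluster algebras that we use is the following.
\begin{theorem}[\cite{DWZ10, GHKK18}]\label{thm: integer}
Every integer skew-symmetric matrix is sign-coherent.
\end{theorem}
Note that if $j$ does not occur in $\bfw$, then row $j$ of $C^{\bfw}$ is still row $j$ of $\Id$. So in the integer case the $j$th column of $C^{\bfw}$ is positive.

\subsection{Two lemmas on $c$-vectors}\

The first lemma transfers information from an integer part of a matrix to a vertex attached to it with real weights.
\begin{lemma}\label{lem: monotone}
Let $(B,C)$ be any pair, $N\subset J$ and $j\notin N$. Assume that $B_{NN}$ and the columns $\bfc_k$ $(k\in N)$ have integer entries. Let $(B',C')$ be obtained from $(B,C)$ by a sequence $\bfw$ of mutations at vertices of $N$.\\
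$(a)$ If $j\to N$, then $\bfc'_j\leq\bfc_j$.\\
$(b)$ If $N\to j$, then $\bfc'_j\geq\bfc_j$.
\end{lemma}
\begin{proof}
Claim $(b)$ is claim $(a)$ for $(-B,-C)$, so we prove $(a)$. Fix a row $(h_k)$ of $C$. Restrict $B$ to $N\cup\{j\}$ and adjoin a new vertex $0$ with $b_{0k}=-b_{k0}=h_k$. By \eqref{eq: mutation}, row $0$ mutates exactly like the chosen row of $C$. Thus we have to show that the total increment of $b_{j0}$ along $\bfw$ is nonnegative. This increment does not depend on the initial value of $b_{j0}$, so we may take that value to be $0$.

Let $\hat B$ be the restriction to $N\cup\{0\}$. It is an integer matrix, and we denote its $C$-matrices by $\hat C^{\bfw}$. The row vector $\beta=(b_{jk})_{k\in N\cup\{0\}}$ is nonnegative. By Theorem~\ref{thm: integer}, we have $[\pm\beta\hat\bfc]_+=\beta[\pm\hat\bfc]_+$ for every $c$-vector $\hat\bfc$ of $\hat B$. By induction on the length of $\bfw$, it follows that $\beta$ mutates into $\beta\hat C^{\bfw}$. Since $0$ does not occur in $\bfw$, column $0$ of $\hat C^{\bfw}$ is positive. Hence the final value of $b_{j0}$ is nonnegative.
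\end{proof}
The second lemma is an obstruction. It does not follow formally from the rank $2$ classification in \cite{AC25a}, because the offending entry need not occur in the initial matrix. The planar map in its proof was studied in \cite{MO24}.
\begin{lemma}\label{lem: half}
If some matrix mutation-equivalent to $B$ has an entry equal to $\frac12$, then $B$ is not sign-coherent.
\end{lemma}
\begin{proof}
Suppose that $B$ is sign-coherent and $b^{\bfw}_{kl}=\frac12$. Starting from $\bfw$, mutate at $k,l,k,l,\dots$. At each stage, let $\eta$ be the $c$-vector of the vertex to be mutated next, and let $-\xi$ be that of the other vertex. These vectors are linearly independent. By \eqref{eq: c mutation}, one step sends $(\xi,\eta)$ to
\begin{equation}
\Phi(\xi,\eta)=(\eta,\tfrac12\eta-\xi)\ \text{ if }\eta>\zero,\qquad\text{and to}\qquad(\eta,-\xi)\ \text{ if }\eta<\zero.
\end{equation}
After at most two steps we have $\eta>\zero$, and we start from there. Put $(\xi',\eta')=\Phi(\xi,\eta)$, so that $\xi'>\zero$. If $\eta'<\zero$, the next two steps give $(\eta',-\xi')$ and then $(-\xi',-\eta')$, whose second entry is positive. By induction, one of $\pm\Phi^r(\xi,\eta)$ occurs for every $r\geq0$.

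Write $\frac12=2\cos\theta$. Since $\frac12$ is not an algebraic integer, $\theta/\pi$ is irrational. The second entry of $\Phi^r(\xi,\eta)$ has the form $\cos(r\theta)\eta+\sin(r\theta)\zeta$, where $\eta,\zeta$ is a basis of the plane spanned by $\xi$ and $\eta$. The rays through these vectors are dense in the plane, so every nonzero vector of the plane is positive or negative. This splits the punctured plane into two disjoint nonempty closed sets, which is impossible.
\end{proof}

\section{Sign-coherence for matrices in a core}\label{sec: core}
Throughout this section, we fix a real number $\kappa\geq2$.

\subsection{Forks and cores}\

\begin{definition}[\emph{Uniform matrix}]
Two vertices are \emph{parallel} in $B$ if their rows have the same sign vector. We call $B$ \emph{uniform} if
\begin{enumerate}[label=(U\arabic*),leftmargin=3em]
\item every nonzero entry has absolute value at least $\kappa$;
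\item whenever $b_{ij}=0$, the sign vectors of rows $i$ and $j$ are equal or opposite.
\end{enumerate}
\end{definition}
Let $B$ be uniform. By (U2), the condition $b_{ij}=0$ is an equivalence relation on $J$, and we call its classes \emph{packets}. If $A$ is a packet and $k\in A$, then $J\setminus A$ is the disjoint union of $\{i\mid i\to k\}$ and $\{i\mid k\to i\}$. Up to order, these two sets do not depend on $k$. We call them the \emph{sides} of $A$.

A \emph{move} at $A$ is a transformation $\mu_E$ with $\emptyset\neq E\subset A$. It negates the rows and columns in $E$. Apart from this, it changes only the entries of $B$ which join the two different sides of $A$.

\begin{definition}[\emph{Fork}]
A vertex $k$ of a cyclic triangle $i\to k\to j\to i$ is an \emph{ascent} of the triangle if $b_{ik}b_{kj}\geq2b_{ji}$. A uniform matrix is a \emph{fork with center $A$} if $A$ is a packet whose sides can be named $I$ and $O$ so that
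\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item $I\to O$;
\item in every cyclic triangle, each vertex not in $A$ is an ascent.
\end{enumerate}
A move $\mu_E$ at a packet $A$ of $B$ is \emph{ascending} if $\mu_E(B)$ is a fork with center $A$ and sides $I,O$ as in (F1), and $I\to A\to O$ holds in $B$.
\end{definition}
\begin{remark}
This is a variant, allowing zero entries and real weights, of the forks of Warkentin \cite{War14}. Conditions on ascents of triangles which propagate under mutation were also developed by Fomin-Neville \cite{FN23}. Lemma~\ref{lem: fork} below follows their ideas.
\end{remark}

\begin{definition}[\emph{Core}]\label{def: core}
Fix two vertices $y,z$ and put $K=J\setminus\{y,z\}$. A set $\mcK$ of uniform matrices is a \emph{core} if every $B\in\mcK$ has the following properties.
\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item All entries of $B$ other than $b_{yz}$ and $b_{zy}$ are integers.
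\item The sets $\{y\}$ and $\{z\}$ are packets, and $\mu_y$ and $\mu_z$ are ascending moves.
\item Every move at a packet $A\subset K$ takes $B$ to a member of $\mcK$ or to a fork with center $A$.
\end{enumerate}
\end{definition}
\begin{theorem}\label{thm: core}
Let $B$ belong to a core.\\
$(a)$ Every $B^{\bfw}$ is uniform, and $\{y\}$ and $\{z\}$ are packets of it. In particular, $b^{\bfw}_{yz}\neq0$.\\
$(b)$ The $C$-pattern of $B$ is sign-coherent.
\end{theorem}

\subsection{Mutations of forks}\

We first control the exchange matrices.
\begin{lemma}\label{lem: uniform}
Let $B$ be uniform, let $\mu_E$ be a move at a packet $A$ with sides $I$ and $O$, and put $B'=\mu_E(B)$. Assume that $b'_{ij}\geq\kappa$ for all $i\in I$ and $j\in O$.\\
$(a)$ The matrix $B'$ is uniform. If $b'_{ij}=0$, then $b_{ij}=0$, and either $i,j\in A$, or $i,j$ lie in the same side of $A$ and are parallel in both $B$ and $B'$.\\
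$(b)$ Every cyclic triangle of $B'$ either lies in one side of $A$, or has the form $k\to i\to j\to k$ with $k\in A$, $i\in I$ and $j\in O$.
\end{lemma}
\begin{proof}
Entries which do not join $I$ to $O$ keep their absolute values, so (U1) holds. Let $b'_{ij}=0$. Then $b_{ij}=0$, and $i,j$ lie both in $A$ or both in one side. In the first case their rows change at most by a sign. In the second case their rows in $B$ have the same nonzero signs on $A$, so they are parallel in $B$ by (U2). They stay parallel, because $I\to O$ in $B'$. This proves $(a)$. Claim $(b)$ holds since $I\to O$, and since the two neighbors of a vertex of $A$ in a cyclic triangle lie in different sides.
\end{proof}

\begin{lemma}\label{lem: fork}
Let $B$ be a fork with center $A$, and let $A'\neq A$ be a packet.\\
$(a)$ No cyclic triangle which meets $A$ lies in one side of $A'$.\\
$(b)$ Every move at $A'$ is ascending.
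\end{lemma}
\begin{proof}
Let $I\to O$ be the sides of $A$. By (F1), the packet $A'$ lies in one of them, so its vertices are parallel. Hence its sides can be named so that $I'\to A'\to O'$.

$(a)$ Such a triangle has the form $a\to i\to j\to a$ with $a\in A$, $i\in I$ and $j\in O$. If $A'\subset I$, then $a\to A'\to j$. If $A'\subset O$, then $i\to A'\to a$. In both cases the triangle meets both sides of $A'$.

$(b)$ Let $\emptyset\neq E'\subset A'$ and $B'=\mu_{E'}(B)$. For $i\in I'$, $j\in O'$ and $k\in E'$, condition (F2) gives $b_{ij}\geq-\frac12b_{ik}b_{kj}$. Therefore
\begin{equation}\label{eq: growth}
b'_{ij}=b_{ij}+\sum_{l\in E'}b_{il}b_{lj}\geq\tfrac12b_{ik}b_{kj}\geq\kappa.
\end{equation}
So Lemma~\ref{lem: uniform} applies, and only (F2) remains. A cyclic triangle of $B'$ in one side of $A'$ is unchanged by the move. By $(a)$ it does not meet $A$, so all its vertices are ascents. Any other cyclic triangle is $k\to i\to j\to k$ with $k\in A'$, $i\in I'$ and $j\in O'$. As the arrows at $k$ were reversed, we have $k\in E'$. By \eqref{eq: growth},
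\begin{equation*}
b'_{ki}b'_{ij}\geq\tfrac12b_{ik}^2b_{kj}\geq2b'_{jk},\qquad
b'_{ij}b'_{jk}\geq\tfrac12b_{ik}b_{kj}^2\geq2b'_{ki}.
\end{equation*}
Thus $i$ and $j$ are ascents.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: core}}\

Put $(B_0,C_0)=(B,\Id)$. A sequence $(B_s,C_s)=\mu_{E_s}(B_{s-1},C_{s-1})$, $s=1,\dots,r$, is called \emph{reduced} if each $\mu_{E_s}$ is a move at a packet $A_s$ of $B_{s-1}$, and $A_{s+1}\neq A_s$ for all $s<r$. By (K2), (K3) and Lemma~\ref{lem: fork}, a reduced sequence stays in the core until some $B_s$ is a fork with center $A_s$, and all later moves are ascending. In particular, every $B_s$ is uniform. A move at $A$ which produces a fork with center $A$ creates no new zero entry, so $\{y\}$ and $\{z\}$ are packets of every $B_s$.

Every pair $(B^{\bfw},C^{\bfw})$ is the end of a reduced sequence. Indeed, suppose that we append a mutation $\mu_k$ to a reduced sequence. Note that $A_r$ is a packet of both $B_{r-1}$ and $B_r$. If $r=0$ or $k\notin A_r$, we put $E_{r+1}=\{k\}$. If $k\in A_r$, we replace $E_r$ by its symmetric difference with $\{k\}$, and delete it if it becomes empty. This proves $(a)$.

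For $(b)$, fix a reduced sequence. For each of its pairs, which we now denote by $(B,C)$, we construct a partition $J=N\sqcup P\sqcup R$. The set $N$ is the part still governed by Theorem~\ref{thm: integer}, while $P$ and $R$ carry positive and negative $c$-vectors. Let $\mu_E$ be the last move, made at the packet $A$. If this move is ascending, let $I\to O$ be the sides of $A$, so that $O\to E\to I$ in $B$. We require the following.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item The matrix $B_{NN}$ and the columns $\bfc_k$ $(k\in N)$ are integral. After any sequence of mutations in $N$, including the empty one, the columns indexed by $P$ are positive, those indexed by $R$ are negative, and each column indexed by $N$ is positive or negative.
\item Parallel vertices lie in the same part.
\item If there is an arrow from $P$ to $R$, then the last move is ascending and one of the following holds:
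\begin{itemize}[leftmargin=2.2em]
\item[$(+)$] $O\subset P$ and $E\subset R$. Every arrow $p\to q$ from $P$ to $R$ goes from $O$ to $E$ and satisfies $\bfc_p+\bfc_q\geq\zero$.
\item[$(-)$] $E\subset P$ and $I\subset R$. Every arrow $p\to q$ from $P$ to $R$ goes from $E$ to $I$ and satisfies $\bfc_p+\bfc_q\leq\zero$.
\end{itemize}
\item If $p\to k\to q$ with $p\in P$, $k\in N$ and $q\in R$, then $k\in A$ and $A\subset N$.
\end{enumerate}
Clearly (C1) implies $(b)$.

As long as neither $y$ nor $z$ has been mutated, take $N=K$, $P=\{y,z\}$ and $R=\emptyset$. Under mutations in $K$, neither the $C$-matrices nor the rows of $B$ indexed by $K$ depend on $b_{yz}$. So (C1) follows from (K1), Theorem~\ref{thm: integer} and the note after it. Parallel vertices lie in a common packet, which gives (C2). Conditions (C3) and (C4) are vacuous.

The first move at $y$ or $z$ and all later moves are ascending. Let $(B',C')=\mu_{E'}(B,C)$ be one of these moves, made at a packet $A'$ with $I'\to A'\to O'$ in $B$. Note that $B$ is a fork with center $A\neq A'$ whenever $R\neq\emptyset$. By (C2), the packet $A'$ lies in one part. Define $N',P',R'$ as follows.
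\begin{itemize}[leftmargin=2em]
\item If $A'\subset N$, keep the partition.
\item If $A'\subset P$, put $O'$ into $P'$ and $E'$ into $R'$, and leave the other vertices in their parts.
\item If $A'\subset R$, put $I'$ into $R'$ and $E'$ into $P'$, and leave the other vertices in their parts.
\end{itemize}
The symmetry $(B,C)\mapsto(-B,-C)$ exchanges $P$ with $R$, $I$ with $O$, and $(+)$ with $(-)$, and it preserves the four conditions. So we may assume that $A'\subset N$ or $A'\subset P$.

\smallskip
\emph{Condition} (C1). There is nothing to prove if $A'\subset N$. Let $A'\subset P$, $k\in E'$ and $j\in O'$. We claim that $\bfc_k+\bfc_j\geq\zero$. This is clear if $\bfc_j>\zero$. If $j\in R$, it follows from (C3), where $(-)$ is excluded because $k\notin A$. If $j\in N$ and $\bfc_j<\zero$, then (C1) for the single mutation $\mu_j$ gives $\bfc_k+b_{kj}\bfc_j>\zero$, and the claim follows. Since $b_{kj}\geq2$, we obtain
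\begin{equation}\label{eq: dominance}
\bfc'_j=\bfc_j+\sum_{l\in E'}b_{lj}\bfc_l\ \geq\ \bfc_k=-\bfc'_k>\zero\qquad(j\in O',\ k\in E').
\end{equation}
The columns indexed by $I'\cup(A'\setminus E')$ are unchanged, and so is the restriction of $B$ to this set, which contains $N'=N\cap I'$. Under mutations in $N'$, these columns therefore behave exactly as they did before the move. For the remaining columns, note that $E'\to N'\to O'$ in $B'$. By \eqref{eq: dominance} and Lemma~\ref{lem: monotone}, mutations in $N'$ keep the columns in $O'$ positive and the columns in $E'$ negative.

\smallskip
\emph{Condition} (C2). Let $i,j$ be parallel in $B'$, so that $b'_{ij}=0$. By Lemma~\ref{lem: uniform}~$(a)$, either they lie in one side of $A'$ and were parallel in $B$, or they lie in $A'$. In the second case both or neither of them lie in $E'$. In each case they start in the same part and are treated alike.

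\smallskip
\emph{Condition} (C3). We first show that no arrow of $B$ from $P$ to $R$ remains an arrow of $B'$ from $P'$ to $R'$. Suppose that $(+)$ holds. If $A'\subset I$, then $E\subset I'$ and $O\subset O'$, so the arrows from $O$ to $E$ are reversed. If $A'\subset O$, then $A'\subset P$ and $E\subset O'\subset P'$. Suppose that $(-)$ holds. Since $I\subset R$, we have $A'\subset O$. Then $I\subset I'$ and $E\subset O'$, so the arrows from $E$ to $I$ are reversed.

If $A'\subset N$, a new arrow $p\to q$ from $P$ to $R$ would go from $I'$ to $O'$. Then $p\to A'\to q$ in $B$, contrary to (C4). So $B'$ has no arrow from $P'$ to $R'$.

If $A'\subset P$, then $R'=E'\cup(R\cap I')$. An arrow of $B'$ which ends in $I'$ starts in $E'\subset R'$, or lies inside $I'$, where nothing has changed. Hence every arrow from $P'$ to $R'$ ends in $E'$, and so it starts in $O'$. By \eqref{eq: dominance}, alternative $(+)$ holds.

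\smallskip
\emph{Condition} (C4). Let $p\to k\to q$ in $B'$ with $p\in P'$, $k\in N'$ and $q\in R'$. If $k\in A'$, then $A'\subset N'$, as required. Suppose that $k\notin A'$. We claim that $p,k,q$ lie in one side of $A'$ on which the partition is unchanged.

If $A'\subset P$, then $k\in I'$. In $B'$ we have $E'\to k$ and $k\to O'\cup(A'\setminus E')$, and this forces $p,q\in I'$. If $A'\subset N$, then $p,q\notin A'$. Since $I'\to O'$ in $B'$, the path can meet both sides only if $p\in I'$ and $q\in O'$, which (C4) for $B$ excludes. This proves the claim.

Thus $p\to k\to q$ is also a path of $B$, with $p\in P$, $k\in N$ and $q\in R$. By (C4), we have $k\in A\subset N$. Then $E\subset N$, so $B$ has no arrow from $P$ to $R$ by (C3). The vertices $p,q$ lie in different sides of $A$, so they are adjacent by (F1), and hence $q\to p$. We have found a cyclic triangle which meets $A$ and lies in one side of $A'$. This contradicts Lemma~\ref{lem: fork}~$(a)$.

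\smallskip
This completes the induction and the proof of Theorem~\ref{thm: core}.\qed

\section{An orbit problem for pairs of reflections}\label{sec: orbit}
In this section, we put the word problem into a form which mutations can simulate. For $x\in\mbZ^d$, let $\hgt(x)$ be the sum of its coordinates, and put $\rho=(1,\dots,1)\in\mbZ^d$.
\begin{proposition}\label{prop: orbit}
There exist a symmetric bilinear form $(\ ,\ )\colon\mbZ^d\times\mbZ^d\to2\mbZ$, vectors $\beta_{e1},\beta_{e2}\in\mbZ^d$ $(e=1,\dots,m)$ with $(\beta_{ei},\beta_{ej})=2\delta_{ij}$, and a set $\Omega\subset\mbZ_{>0}^d$ with the following properties. Let $\mcG$ be the group generated by the involutions
\begin{equation}\label{eq: ge}
g_e(x)=x-(x,\beta_{e1})\beta_{e1}-(x,\beta_{e2})\beta_{e2}\qquad(e=1,\dots,m).
\end{equation}
$(a)$ The set $\Omega$ is stable under $\mcG$.\\
$(b)$ There are a finitely presented group $H$, to whose word problem the halting problem is many-one reducible, and a computable map $w\mapsto x_w\in\Omega$ on words in its generators, such that $\rho\in\mcG x_w$ if and only if $w=1$ in $H$.
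\end{proposition}
\begin{proof}
By the Novikov-Boone theorem, the halting problem is many-one reducible to the word problem of some finitely presented group $H_0$, see \cite{Boo59} and \cite[Ch.~12]{Rot95}. If $h_1,\dots,h_l$ generate $H_0$, then the free product $H_0*\langle t\rangle$ with an infinite cyclic group is generated by the elements $t,h_1t,\dots,h_lt$, all of infinite order. For each of these generators in turn, amalgamate an infinite dihedral group by identifying the product of its two generating involutions with that generator. This embeds $H_0$ in a finitely presented group generated by involutions, say
\begin{equation*}
H=\langle s_2,\dots,s_p\mid s_2^2,\dots,s_p^2,\ r_1,\dots,r_q\rangle,\qquad p\geq3.
\end{equation*}
Let $W=\langle s_1,\dots,s_p\mid s_1^2,\dots,s_p^2\rangle$, and let $\mcG\subset W\times W$ be generated by all pairs
\begin{equation}\label{eq: generators}
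(s_i,s_i),\qquad(s_i,r_js_ir_j^{-1})\qquad(1\leq i\leq p,\ 1\leq j\leq q).
\end{equation}
For a word $w$ in $s_2,\dots,s_p$, put $\gamma_w=(s_1,ws_1w^{-1})$. We claim that $\gamma_w\in\mcG$ if and only if $w=1$ in $H$.

The two components of any element of $\mcG$ have the same image in the free product $\langle s_1\rangle*H$. So if $\gamma_w\in\mcG$, then $w$ commutes with $s_1$ there, and hence $w=1$ in $H$. Conversely, the subgroup $W_0=\{v\in W\mid(1,v)\in\mcG\}$ is normal, since $\mcG$ contains the diagonal. It contains every $s_ir_js_ir_j^{-1}$, so each $r_j$ is central in $W/W_0$. If $w=1$ in $H$, then $w$ is a product of conjugates of the $r_j^{\pm1}$, and is therefore central in $W/W_0$. Thus $s_1ws_1w^{-1}\in W_0$, and $\gamma_w\in\mcG$.

Give $\mbZ^p$ the form with $(\bfe_i,\bfe_i)=2$ and $(\bfe_i,\bfe_j)=-2$ for $i\neq j$. Let $s_i$ act by the reflection $x\mapsto x-(x,\bfe_i)\bfe_i$, which replaces $x_i$ by $2\sum_{j\neq i}x_j-x_i$. If all coordinates of $x$ are positive and their maximum is attained at some $j\neq i$, then the new $i$th coordinate exceeds that maximum. By induction along a reduced word, we get $v\one>\one$ for all $v\in W\setminus\{1\}$, where $\one=(1,\dots,1)$.

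Now let $d=2p$, let $W\times W$ act on the orthogonal sum $\mbZ^p\oplus\mbZ^p$, and put $\Omega=(W\times W)\rho$ and $x_w=\gamma_w\rho$. Then $\Omega\subset\mbZ^d_{>0}$, and the stabilizer of $\rho$ is trivial. Hence $\rho\in\mcG x_w$ if and only if $\gamma_w\in\mcG$. Finally, the pair $(s_i,vs_iv^{-1})$ acts as in \eqref{eq: ge} with the vectors $(\bfe_i,0)$ and $(0,v\bfe_i)$. This applies to all generators \eqref{eq: generators}.
\end{proof}
\begin{remark}
The group $\mcG$ is a version of Mihailova's fiber product \cite{Mih58}, modified so as to be generated by involutions. Linear actions of groups with undecidable membership problem that preserve a cone were used by Breuillard-Kocharyan \cite{BK24} for a related problem about matrix entries.
\end{remark}

\section{Exchange matrices associated with the orbit problem}\label{sec: matrices}
We fix the data of Proposition~\ref{prop: orbit}. The matrices below depend on a large integer $M$ and on a real number $\lambda$ with $0\leq\lambda\leq M$. The constants implied by $O(\ )$ and $\asymp$ depend only on the fixed data. In particular, they do not depend on $M$, on $\lambda$ or on the point $x\in\Omega$.

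\subsection{The construction}\

For $e,e'\in\{1,\dots,m\}$, define linear maps and a $2\times2$ matrix by
\begin{equation}
D_e(x)=\begin{pmatrix}(x,\beta_{e1})\\(x,\beta_{e2})\end{pmatrix},\qquad
\tau_e(x)=\hgt(x)+\hgt(g_ex),\qquad
\Gamma_{e'e}=-\bigl((\beta_{e'i},\beta_{ej})\bigr)_{i,j}.
\end{equation}
Put $\bfh_e=(\hgt(\beta_{e1}),\hgt(\beta_{e2}))^{\top}$ and $\bfk_{ee'}=(\tau_{e'}(\beta_{e1}),\tau_{e'}(\beta_{e2}))^{\top}$. By \eqref{eq: ge}, we have
\begin{equation}\label{eq: increments}
\begin{gathered}
D_{e'}(g_ex)-D_{e'}(x)=\Gamma_{e'e}D_e(x),\qquad
\tau_{e'}(g_ex)-\tau_{e'}(x)=-\bfk_{ee'}^{\top}D_e(x),\\
\hgt(g_ex)-\hgt(x)=-\bfh_e^{\top}D_e(x),\qquad D_e(g_ex)=-D_e(x),\qquad\tau_e(g_ex)=\tau_e(x).
\end{gathered}
\end{equation}
On $\Omega$, the height is the $\ell^1$-norm. So for $x\in\Omega$,
\begin{equation}\label{eq: sizes}
D_e(x)=O(\hgt(x)),\qquad\tau_e(x)\asymp\hgt(g_ex)\asymp\hgt(x).
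\end{equation}

Next, we choose some vectors in $\mbZ^{25}$. Let
\begin{equation}
\bfa=(a_k)=3(\bfe_1+\dots+\bfe_{16})-4(\bfe_{17}+\dots+\bfe_{25}),\qquad\Sigma=\diag(\sign a_k),
\end{equation}
and put $\langle\xi,\eta\rangle=\xi^{\top}\Sigma\eta$. Since $9$ and $16$ are coprime, a nonempty set $E\subset\{1,\dots,25\}$ satisfies
\begin{equation}\label{eq: subsums}
\sum_{k\in E}a_k|a_k|=0\quad\Longleftrightarrow\quad E=\{1,\dots,25\}.
\end{equation}
With $\bfd_i=\bfe_i+\bfe_{16+i}$, define a vector and two $25\times2$ matrices by
\begin{equation}
\bfu=\bfe_6-\bfe_7,\qquad V=(\bfd_1-\bfd_2,\ \bfd_3-\bfd_4),\qquad U=(\bfd_1-\bfd_5,\ \bfd_3-\bfd_5).
\end{equation}
Let $\Lambda$ be the span of $\bfa$ and the columns of $V$ and $U$. A direct computation gives
\begin{equation}\label{eq: orthogonality}
\begin{gathered}
\langle\Lambda,\Lambda\rangle=\langle\Lambda,\bfu\rangle=0,\qquad\langle\bfu,\bfu\rangle=2,\\
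\bfa^{\top}V=\bfu^{\top}V=0,\qquad V^{\top}V=4\,\Id,\qquad U^{\top}V=2\,\Id.
\end{gathered}
\end{equation}
For $e\neq e'$, put
\begin{equation}
Z_{ee'}=\tfrac12\bigl(V\Gamma_{ee'}U^{\top}+U\Gamma_{ee'}V^{\top}\bigr)-U\Gamma_{ee'}U^{\top},\qquad\bfp_{ee'}=\bfu+V\bfk_{ee'}.
\end{equation}
The entries of $\Gamma_{ee'}$ are even, so $Z_{ee'}$ is an integer matrix. Its columns lie in $\Lambda$, and
\begin{equation}\label{eq: Z}
Z_{ee'}^{\top}=Z_{e'e},\qquad Z_{ee'}\Sigma\bfa=0,\qquad Z_{ee'}V=V\Gamma_{ee'}.
\end{equation}

The vertex set $J$ consists of $y$, $z$ and $2m$ disjoint copies $F_e^{\epsilon}$ $(1\leq e\leq m,\ \epsilon=\pm1)$ of $\{1,\dots,25\}$, which we call \emph{cells}. The first $16$ and the last $9$ vertices of a cell are its two \emph{halves}. The \emph{partner} of $F=F_e^{\epsilon}$ is $\bar F=F_e^{-\epsilon}$.
\begin{definition}\label{def: matrix}
Let $x\in\Omega$ and $\sigma\in\{\pm1\}^m$. For cells $F=F_e^{\epsilon}$ and $F'=F_{e'}^{\epsilon'}$ with $e\neq e'$, put $t_{FF'}=\epsilon\epsilon'\sign(e'-e)$. The skew-symmetric matrix $B=B_\lambda(x,\sigma)$ is defined by
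\begin{equation}\label{eq: matrix}
\begin{aligned}
B_{FF}&=0,\qquad B_{F\bar F}=4\epsilon M^2\bfa\bfa^{\top},\\
B_{FF'}&=\sigma_e\sigma_{e'}\Bigl(t_{FF'}\bigl(4M^2\bfa\bfa^{\top}+Z_{ee'}\bigr)+M\bigl(\bfp_{ee'}\bfa^{\top}-\bfa\bfp_{e'e}^{\top}\bigr)\Bigr),\\
B_{Fy}&=-\sigma_e\bigl(4M^2\bfa-MV\bfh_e\bigr),\\
B_{Fz}&=4M^2\sigma_e\tau_e(x)\,\bfa+M\Sigma VD_e(x),\\
b_{yz}&=8M^2\bigl(\hgt(x)-\hgt(\rho)\bigr)+\lambda.
\end{aligned}
\end{equation}
\end{definition}
These formulas are consistent with skew-symmetry, since $t_{F'F}=-t_{FF'}$ and $Z_{e'e}=Z_{ee'}^{\top}$. All entries except $b_{yz}$ and $b_{zy}$ are integers, and $x$ enters only through row and column $z$. By \eqref{eq: sizes}, for large $M$ the signs in $B_{FF'}$, $B_{Fy}$ and $B_{Fz}$ are those of the terms containing $M^2$.

\subsection{Mutations of cells}\

\begin{proposition}\label{prop: simulation}
Let $M$ be sufficiently large. For all $x\in\Omega$, $\sigma\in\{\pm1\}^m$ and $F=F_e^{\epsilon}$, we have
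\begin{equation}
\mu_{\bar F}\,\mu_F\bigl(B_\lambda(x,\sigma)\bigr)=B_\lambda(g_ex,\sigma'),
\end{equation}
where $\sigma'$ is obtained from $\sigma$ by negating $\sigma_e$.
\end{proposition}
\begin{proof}
For each $i\notin F$, the column $B_{Fi}$ has the sign vector $\nu_i\sign(\bfa)$ for some $\nu_i=\pm1$. Explicitly,
\begin{equation}\label{eq: nu}
\nu_z=\sigma_e,\qquad\nu_y=-\sigma_e,\qquad\nu_i=\sigma_e\sigma_{e'}t_{FF'}\sign(a_i)\quad(i\in F'=F_{e'}^{\epsilon'},\ e'\neq e).
\end{equation}
Summing \eqref{eq: mutation} over $k\in F$, we see that for $i,j\notin F$ the transformation $\mu_F$ adds
\begin{equation}\label{eq: cell mutation}
\tfrac12(\nu_i-\nu_j)\langle B_{Fi},B_{Fj}\rangle
\end{equation}
to $b_{ij}$. We evaluate this using \eqref{eq: orthogonality}.

Firstly, if $i\in\bar F$, then $B_{Fi}$ is a multiple of $\bfa$, which is orthogonal to every column $B_{Fj}$, including $B_{Fz}$. So the only effect of $\mu_F$ on the rows in $\bar F$ is to negate $B_{\bar FF}$.

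Secondly, let $i\in F_{e'}^{\epsilon'}$ and $j\in F_{e''}^{\epsilon''}$ with $e',e''\neq e$. The two cells may coincide. Since $B_{Fi}\in\sigma_e\sigma_{e'}Ma_i\bfu+\Lambda$, the increment of $b_{ij}$ is
\begin{equation}\label{eq: KK}
(\nu_i-\nu_j)\,\sigma_{e'}\sigma_{e''}M^2a_ia_j.
\end{equation}
Since $B_{Fy}\in\Lambda$, the entry $b_{iy}$ does not change.

Thirdly, let $F'=F_{e'}^{\epsilon'}$ with $e'\neq e$. Write $t=t_{FF'}$, $\Delta D=D_{e'}(g_ex)-D_{e'}(x)$ and $\Delta\tau=\tau_{e'}(g_ex)-\tau_{e'}(x)$. By \eqref{eq: increments} and \eqref{eq: Z},
\begin{equation*}
\begin{aligned}
B_{FF'}^{\top}\Sigma B_{Fz}&=\sigma_e\sigma_{e'}\bigl(tMZ_{e'e}VD_e(x)+M^2\bfa\,\bfp_{ee'}^{\top}VD_e(x)\bigr)\\
&=\sigma_e\sigma_{e'}\bigl(tMV\Delta D-4M^2\Delta\tau\,\bfa\bigr).
\end{aligned}
\end{equation*}
By \eqref{eq: nu} and \eqref{eq: cell mutation}, the increment of the column $B_{F'z}$ is therefore
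\begin{equation}\label{eq: Kz}
\tfrac12(t\Sigma-\sigma_{e'}\Id)\bigl(tMV\Delta D-4M^2\Delta\tau\,\bfa\bigr).
\end{equation}

Lastly, we have $\langle B_{Fy},B_{Fz}\rangle=4M^2\sigma_e\bfh_e^{\top}D_e(x)$, so the increment of $b_{yz}$ is
\begin{equation}\label{eq: yz}
4M^2\bigl(\hgt(g_ex)-\hgt(x)\bigr).
\end{equation}

Now apply $\mu_{\bar F}$. By the first step, the same computation is valid, with each $t_{FF'}$ replaced by $t_{\bar FF'}=-t_{FF'}$. Hence the two increments \eqref{eq: KK} cancel, the increment \eqref{eq: yz} is doubled, and the two increments \eqref{eq: Kz} add up to
\begin{equation*}
4M^2\sigma_{e'}\Delta\tau\,\bfa+M\Sigma V\Delta D.
\end{equation*}
The block $B_{F\bar F}$ is negated twice, and the other blocks in the rows of $F\cup\bar F$ are negated once. In view of the last two equalities in \eqref{eq: increments}, the result is $B_\lambda(g_ex,\sigma')$.
\end{proof}
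\begin{remark}
Realizing reflections by mutation sequences goes back at least to the cluster realizations of Weyl groups, see Inoue-Ishibashi-Oya \cite{IIO19}. In the simplest of these, a reflection is the product of the mutations at two vertices with opposite rows. A cell plays the role of such a pair, with two modifications which are needed to control all other mutations. By \eqref{eq: subsums}, the leading terms cancel only when the whole cell is mutated. Moreover, the vector $\bfu$ creates arrows inside all cells other than $F$ and $\bar F$ between the steps $\mu_F$ and $\mu_{\bar F}$, so that two generators cannot be interleaved.
\end{remark}

\subsection{The core associated with an orbit}\

\begin{proposition}\label{prop: is core}
For each $\kappa\geq2$ there is $M_0$ with the following property. Let $M\geq M_0$, and let $X\subset\Omega$ be a $\mcG$-orbit with $\rho\notin X$. Then
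\begin{equation}
\mcK=\bigl\{B_\lambda(x,\sigma),\ \mu_F(B_\lambda(x,\sigma))\ \bigm|\ x\in X,\ \sigma\in\{\pm1\}^m,\ F\text{ a cell}\bigr\}
\end{equation}
is a core.
\end{proposition}
\begin{proof}
Let $B\in\mcK$, and let $x$ be the corresponding point. We partition $J$ into blocks. If $B=B_\lambda(x,\sigma)$, the blocks are $\{y\}$, $\{z\}$ and the cells. If $B=\mu_F(B_\lambda(x,\sigma))$, they are $\{y\}$, $\{z\}$, $F$, $\bar F$ and the halves of the other cells. Put $a_y=a_z=1$. We claim the following.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item Entries within a block are zero. An entry between different blocks has absolute value $\asymp M^2\hgt(x)$ if it involves $z$, and $\asymp M^2$ otherwise.
\item For each block $A$ and each $i\notin A$, there is $\gamma_i\neq0$ with $b_{ki}=a_k\gamma_i(1+O(M^{-1}))$ for all $k\in A$.
\end{enumerate}

Every $x\in X$ satisfies $x>\rho$, so $\hgt(x)\geq\hgt(\rho)+1$ and
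\begin{equation}\label{eq: gap}
\hgt(x)-\hgt(\rho)\asymp\hgt(x).
\end{equation}
This is the only use of the assumption $\rho\notin X$. For $B=B_\lambda(x,\sigma)$, the claims now follow from \eqref{eq: sizes} and \eqref{eq: matrix}.

Let $B=\mu_F(B_\lambda(x,\sigma))$ with $F=F_e^{\epsilon}$. Apart from signs, only the increments \eqref{eq: KK}--\eqref{eq: yz} need attention. The sign $\nu_i$ is constant on each half of a cell, and it is opposite on the two halves. So by \eqref{eq: KK}, inside a cell other than $F$ and $\bar F$, the entry $b_{ij}$ is $0$ within a half and $\pm2M^2a_ia_j$ between the halves. Between two different such cells, it is $cM^2a_ia_j+O(M)$ with $c\in\{\pm2,\pm4,\pm6\}$. In both cases the coefficient depends only on the halves containing $i$ and $j$. By \eqref{eq: Kz}, for $j\in F_{e'}^{\epsilon'}$ with $e'\neq e$, we have
\begin{equation*}
b_{jz}=4M^2\sigma_{e'}\tau\,a_j+O(M\hgt(x)),
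\end{equation*}
where $\tau=\tau_{e'}(x)$ on one half and $\tau=\tau_{e'}(g_ex)$ on the other. By \eqref{eq: yz}, the entry $b_{yz}$ is the average of its values in \eqref{eq: matrix} at the points $x$ and $g_ex$ of $X$. Together with \eqref{eq: sizes} and \eqref{eq: gap}, this proves (i) and (ii).

It follows that for large $M$ the matrix $B$ is uniform and its packets are the blocks. Condition (K1) is clear. By (i), we have
\begin{equation}\label{eq: triangle}
|b_{ij}|=O(M^{-2})\,|b_{ik}b_{kj}|\qquad\text{whenever }b_{ik}b_{kj}\neq0.
\end{equation}
In particular, every vertex of every cyclic triangle of $B$ is an ascent.

Consider a move $B'=\mu_E(B)$ at a packet $A$. If $E$ is a whole cell, then $B'\in\mcK$ by the definition of $\mcK$ and Proposition~\ref{prop: simulation}. Otherwise $S=\sum_{k\in E}a_k|a_k|$ is a nonzero integer by \eqref{eq: subsums}. The sides of $A$ are $\{i\mid\gamma_i<0\}$ and $\{j\mid\gamma_j>0\}$. For $\gamma_i<0<\gamma_j$, it follows from \eqref{eq: mutation}, (ii) and \eqref{eq: triangle} that
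\begin{equation}\label{eq: exit}
b'_{ij}=|\gamma_i\gamma_j|\bigl(S+O(M^{-1})\bigr).
\end{equation}
Each $|\gamma_i|$ is at least a constant times $M^2$. So for large $M$, all arrows of $B'$ between the sides point in the same direction and have weight at least $\kappa$. Thus Lemma~\ref{lem: uniform} applies, and (F1) holds.

A cyclic triangle of $B'$ inside one side is a triangle of $B$, so its vertices are ascents. Any other cyclic triangle is $k\to i\to j\to k$ with $k\in A$. Its weights satisfy $b'_{ki}\asymp|\gamma_i|$, $b'_{ij}\asymp|\gamma_i\gamma_j|$ and $b'_{jk}\asymp|\gamma_j|$, so $i$ and $j$ are ascents for large $M$. Hence $B'$ is a fork with center $A$, which proves (K3). If $A$ is $\{y\}$ or $\{z\}$, then $S=1$, and \eqref{eq: exit} shows that the move is ascending. This proves (K2).
\end{proof}

\section{Undecidability}\label{sec: undecidability}
Put $n_0=50m+2$. For a word $w$ in the generators of $H$, let
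\begin{equation}
B_{\lambda,w}=B_\lambda\bigl(x_w,(1,\dots,1)\bigr)\in\mathrm{M}_{n_0}(\mbR).
\end{equation}
The preceding sections combine into the following dichotomy.
\begin{proposition}\label{prop: dichotomy}
Let $\lambda\geq0$. There is an integer $M$, independent of $w$, for which the following statements hold.\\
$(a)$ If $w=1$ in $H$, then mutations at vertices other than $y,z$ take $B_{\lambda,w}$ to a matrix with $b_{yz}=\lambda$.\\
$(b)$ If $w\neq1$ in $H$, then $B_{\lambda,w}$ is sign-coherent. Moreover, in every matrix mutation-equivalent to it, $b_{yz}\neq0$ and all nonzero entries have absolute value greater than $\lambda$.
\end{proposition}
\begin{proof}
Take $\kappa=\lambda+2$, and take $M\geq\lambda$ large enough for Propositions~\ref{prop: simulation} and~\ref{prop: is core}. If $w=1$, then $\rho\in\mcG x_w$ by Proposition~\ref{prop: orbit}. By Proposition~\ref{prop: simulation}, mutations of cells lead to some $B_\lambda(\rho,\sigma)$, in which $b_{yz}=\lambda$. If $w\neq1$, then $\rho\notin\mcG x_w$. So $B_{\lambda,w}$ belongs to a core by Proposition~\ref{prop: is core}, and Theorem~\ref{thm: core} applies.
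\end{proof}
For fixed rational $\lambda$ and fixed $M$, the map $w\mapsto B_{\lambda,w}$ is computable. Adjoining zero rows and columns affects neither sign-coherence nor the mutations of the other entries. So it suffices to prove the next three results for $n=n_0$.

\begin{theorem}\label{thm: undecidable}
For each $n\geq n_0$, the set of sign-coherent skew-symmetric matrices in $\mathrm{M}_n(\mbQ)$ is undecidable. More precisely, its complement is many-one equivalent to the halting problem. The same holds for the matrices whose entries are integers except for $b_{yz}=-b_{zy}\in\frac12+\mbZ$.
\end{theorem}
\begin{proof}
The complement is recursively enumerable, since we can compute the $C$-matrices one after another. By Proposition~\ref{prop: dichotomy} and Lemma~\ref{lem: half}, the matrix $B_{1/2,w}$ fails to be sign-coherent if and only if $w=1$ in $H$. The halting problem is many-one reducible to this condition.
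\end{proof}

\begin{corollary}\label{cor: no classification}
Let $n\geq n_0$.\\
$(a)$ There is no computable function $f$ on skew-symmetric matrices $B\in\mathrm{M}_n(\mbQ)$ such that $B$ is sign-coherent whenever each column of $C^{\bfw}$ is positive or negative for all $\bfw$ of length at most $f(B)$.\\
$(b)$ Let $X_1,X_2,\dots\subset\mathrm{M}_n(\mbR)$ be a computable sequence of semialgebraic sets defined over $\mbQ$, each consisting of sign-coherent matrices. Then some sign-coherent matrix in $\mathrm{M}_n(\mbQ)$ is not mutation-equivalent to any member of any $X_i$.
\end{corollary}
\begin{proof}
A function as in $(a)$ would decide sign-coherence. For $(b)$, let $Y$ be the set of words $w$ such that $B_{1/2,w}$ is mutation-equivalent to a member of some $X_i$. Mutations of a rational matrix are rational, and membership of a rational matrix in $X_i$ is decidable. So $Y$ is recursively enumerable. By Proposition~\ref{prop: dichotomy}~$(a)$ and Lemma~\ref{lem: half}, every word in $Y$ is nontrivial in $H$. The trivial words are recursively enumerable and the word problem is undecidable, so the nontrivial words are not recursively enumerable. Hence some nontrivial $w$ is not in $Y$, and $B_{1/2,w}$ is the required matrix.
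\end{proof}

Finally, we take $\lambda$ to be an integer. Then $B_{\lambda,w}$ is the matrix of a quiver, with $[b_{ij}]_+$ arrows from $i$ to $j$.
\begin{theorem}\label{thm: arrows}
Let $n\geq n_0$, and fix an integer $k\geq0$. The following problems about a quiver $Q$ with $n$ vertices are undecidable.\\
$(a)$ Given two vertices $y,z$, does some mutation sequence produce exactly $k$ arrows between $y$ and $z$? This is undecidable whether or not $y$ and $z$ are frozen.\\
$(b)$ For $k\geq1$, does some mutation sequence produce exactly $k$ arrows between some two vertices?
\end{theorem}
\begin{proof}
By Proposition~\ref{prop: dichotomy}, for the quiver of $B_{k,w}$ each question has a positive answer if and only if $w=1$ in $H$.
\end{proof}

\begin{remark}
We have not tried to make $n_0$ small, and our method says nothing about Question~\ref{q: main} in ranks such as $4$. It also does not decide the conjecture of \cite{AC25a} that sign-coherence is invariant under mutation of the initial matrix, since Theorem~\ref{thm: core} treats only initial matrices in the core. Our results do not exclude a criterion which itself refers to the whole mutation class. For example, one may ask whether sign-coherence holds as soon as the rank $2$ condition of Section~\ref{sec: intro} is satisfied by every pair of vertices of every $B^{\bfw}$. By Proposition~\ref{prop: dichotomy} with $\lambda=\frac12$, whose proof gives the lower bound $\kappa>2$ in case $(b)$, this hypothesis is undecidable as well.
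\end{remark}

\end{document}
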